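\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Virtual Color Superconductivity--Instability under Gluon Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metastable diquark phases proposed for the QCD vacuum are tested against gluon exchange in the Hartree--Fock--Bogoliubov approximation. For three or more colors and any nonnegative exchange kernel, every paired solution with a symmetry of $CT$ type is shown to be unstable, whatever its spin, color pattern, spatial dependence or temperature. A lower bound on the density needed for metastability is also derived.
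\end{abstract}

\section{Introduction}

The ground state of QCD at zero density is much better constrained than the states above it. Positivity of the Euclidean measure yields theorems about the equilibrium state, but these do not address a local minimum of higher energy. Ying \cite{status} proposed that such a minimum exists and is a color superconductor, and that this ``virtual phase'' affects the structure of the nucleon. The proposal rests on mean-field calculations with scalar and vector diquark condensates. I show here that, at the mean-field level, gluon exchange cannot make these phases metastable. The proof needs neither the shape of the gluon propagator nor a solution of the gap equation.

\section{High and Zero Density Limits}

At high density the attraction between two quarks acts on a Fermi surface and makes pairing unavoidable \cite{review}. At zero density there is no Fermi surface, and the diquark channel competes with quark--antiquark condensation on equal terms. For the true vacuum with massive quarks the outcome is known: vector symmetries, including baryon number, are unbroken \cite{VW}.

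Less is known about other solutions. In Ying's models \cite{phases} the meson and diquark couplings are independent, and suitable values give a paired phase. Diakonov, Forkel and Lutz \cite{DFL} found that the scalar diquark solution of the two-flavor instanton model is a saddle point for three or more colors. This is the closest earlier result. Constant scalar condensates have also been compared in random matrix models \cite{VJ} and in the Nambu--Jona-Lasinio (NJL) model \cite{Zhou}. More recently, the excited but unpaired vacua of a Coulomb gauge model were found numerically to be saddle points \cite{replica}, and the scalar diquark around the true vacuum was computed with the functional renormalization group \cite{frg}.

Each of these studies fixes an interaction and a few order parameters. They leave open whether a different range of the force, a spin-one condensate, color locking or a spatial modulation could produce a local minimum.

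\section{The Fate of the Virtual Phase at Zero Density}

Can any choice of gluon exchange kernel support a virtual phase? The results are: 1) every paired solution with the discrete symmetry (\ref{sym}) below is unstable (Theorem 1), which covers the scalar and vector phases of Refs.~\cite{status,phases}; 2) with no symmetry assumed, a locally color neutral solution with a positive constituent mass operator cannot be paired (Theorem 2); 3) at finite chemical potential, a metastable state with unbroken color $SU(2)$ needs a minimum density (Theorem 3).

\subsection*{The interaction and the states}

Take quarks with $N\ge3$ colors and any number of flavors in a periodic box with a momentum cutoff. The Hamiltonian is
\begin{equation}
\hat H=\psi^\dagger h\psi+\frac12\sum_{r,a}s_r\,(\psi^\dagger t_a\ell_r\psi)^2 ,
\qquad h=\boldsymbol\alpha\cdot\mathbf p+\beta m ,
\label{ham}
\end{equation}
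with symmetrically ordered bilinears and color generators $t_a$. Charge vertices have $s_r=+1$, and $\ell_r$ is a multiple of $\cos\mathbf k\cdot\mathbf x$ or $\sin\mathbf k\cdot\mathbf x$, projected on the retained modes. Current vertices have $s_r=-1$ and an extra factor $\boldsymbol\alpha\cdot\mathbf e$. The weights are arbitrary, and equal for the sine and the cosine. Thus (\ref{ham}) contains every instantaneous exchange with nonnegative electric and magnetic kernels, including the Cornell potential and the color-current NJL model. I assume that no mode is free, meaning that $\nu=\sum_r\ell_r^2$ is invertible.

Let $\Psi=(\psi,\psi^\dagger)$. A Hermitian one-particle matrix $b$ acts on $\Psi$ as $b\oplus(-b^\top)$, with the transpose taken in the position basis. In this way $h$, $t_a$, $t_a\ell_r$ and $1$ give $H_0$, $\cT_a$, $L_{ra}$ and the quark number $J$. Indices on $L$ and $s$ are suppressed, and $\sum$ runs over $r$ and $a$. Put $X^c=\sigma X^\top\sigma$, where $\sigma$ exchanges the two halves of $\Psi$. Call $X$ \emph{admissible} if it is Hermitian and $X^c=-X$.

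A Hartree--Fock--Bogoliubov state \cite{BLS} is given by the admissible matrix $\Gamma_{ij}=\langle[\Psi_i,\Psi_j^\dagger]\rangle$, with $\Gamma^2=1$ at temperature $T=0$. Up to a constant, Wick's theorem gives the energy
\begin{equation}
E=-\frac14\tr H_0\Gamma+\frac1{32}\sum s\,(\tr L\Gamma)^2-\frac1{16}\sum s\,\tr L\Gamma L\Gamma .
\label{energy}
\end{equation}
Its variation is $\delta E=-\frac14\tr H\delta\Gamma$, with the mean field
\begin{equation}
H=H_0-\frac14\sum s\,(\tr L\Gamma)L+\frac12\sum s\,L\Gamma L .
\label{mf}
\end{equation}
The middle terms in (\ref{energy}) and (\ref{mf}) are the direct terms. All channels, attractive and repulsive, are kept.

Write $\Gamma=\Gamma_n+\Gamma_p$, where $\Gamma_n$ commutes and $\Gamma_p$ anticommutes with $J$. The state is \emph{paired} if $\Gamma_p\neq0$, and its pairing energy is
\[
E_p=-\frac1{16}\sum s\,\tr L\Gamma_pL\Gamma_p .
\]
A virtual color superconducting phase is a paired local minimum of $E$, or of the free energy $F$ when $T>0$.

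The symmetry hypothesis is that some Hermitian matrix $\kappa$ on Dirac and flavor indices satisfies
\begin{equation}
\kappa^2=1,\qquad \kappa\ell_r\kappa=s_r\ell_r,\qquad K\Gamma K=-\Gamma,
\qquad\text{where } K=\kappa\oplus(-\kappa^\top).
\label{sym}
\end{equation}
This is invariance under $CT$ combined with an internal rotation, and it forces the baryon density to vanish. When $\kappa$ anticommutes with $h$, the gap equation preserves (\ref{sym}).

To handle the direct terms I assume one of the following:
\begin{itemize}
\item[(D1)] some unitary $S$ commutes with $\Gamma$, $J$ and all $L$, and anticommutes with $K$;
\item[(D2)] the state is homogeneous and the $\mathbf k=0$ vertices are absent;
\item[(D3)] the direct terms are omitted, as in the rainbow approximation.
\end{itemize}

Let $\kappa_0=i\gamma^0\gamma^5$, which anticommutes with $\boldsymbol\alpha$ and $\beta$. For a pair field $\psi^\top CD\,\psi$ with Dirac matrix $D$, condition (\ref{sym}) reads $\kappa^\top CD\kappa=CD$. It is checked using $\kappa_0^\top C=C\kappa_0$ and $\beta^\top C=-C\beta$. There are three main cases.
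\begin{itemize}
\item[a)] The choice $\kappa=\kappa_0\tau_3$ covers isospin invariant two-flavor states whose $D$ anticommutes with $\kappa_0$. These include the scalar condensate $\gamma^5$ and the spacelike vector condensate $\gamma^i\gamma^5$. Condition (D1) holds with $S=\tau_1\oplus(-\tau_1)$.
\item[b)] The choice $\kappa=\kappa_0$ covers any flavor structure when $D$ commutes with $\kappa_0$. This includes the timelike vector $\gamma^0\gamma^5$ and the axial vector $\gamma^i$. Here (D2) or (D3) is used.
\item[c)] The choice $\kappa=\beta$ covers scalar pairing of any number of massless flavors when no mass is generated, including color-flavor locking. Condition (D1) holds with $S=\gamma^5\oplus\gamma^{5\top}$.
\end{itemize}
In all three cases the color structure and the dependence on position are unrestricted. In a) and b) an arbitrary scalar constituent mass may coexist with the pairing.

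\begin{theorem}
Let $N\ge3$ and $T\ge0$. A paired stationary state that satisfies (\ref{sym}) and one of (D1)--(D3) has a direction of strictly negative second variation. It is therefore not a local minimum.

Suppose in addition that $N=3$, $T=0$, the red--green $SU(2)$ is unbroken and the blue quarks are unpaired. Then, along the direction $Z=K(\Gamma_p^2)^{1/2}$,
\begin{equation}
E''(Z)\le-\tfrac12|E_p| .
\label{rate}
\end{equation}
\end{theorem}

The bound (\ref{rate}) holds with the same constant for every kernel, cutoff and volume. In case a) the unstable mode is generated by the pion operator $\bar\psi i\gamma^5\tau_3\psi$.

The proof starts from the Goldstone mode of broken quark number and replaces its amplitude by the operator modulus. This leaves the one-body cost unchanged and increases the attraction. The modulus argument is borrowed from Lieb's spin reflection positivity \cite{Lieb}. The dominance of the pion channel is the mean-field counterpart of the QCD inequalities \cite{Wein}. What is added here is their use on a paired background, together with the following lemma, which makes the gain strict.

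\begin{lemma}
For $N\ge3$, a subspace invariant under all $L_{ra}$ is invariant under $J$.
\end{lemma}

\begin{proof}
One has $\sum_r[L_{ra},L_{rb}]=if_{abc}M_c$, where $M_c=t_c\nu\oplus(-t_c^\top\nu^\top)$. So the subspace is invariant under every $M_c$, and hence under
\[
d_{abc}M_aM_bM_c=\frac{(N^2-1)(N^2-4)}{4N^2}\,\bigl(\nu^3\oplus(-\nu^{\top})^3\bigr).
\]
Since $\nu>0$, the sign of this Hermitian matrix is $J$.
\end{proof}

The lemma fails for two colors, and so does the theorem. In massless two-color QCD the diquark condensate is a symmetry rotation of the chiral one \cite{KST}.

\subsection*{Proof at zero temperature}

Stationarity means $[H,\Gamma]=0$. Put $A=H\Gamma$. A tangent direction is an admissible $Z$ that anticommutes with $\Gamma$. The corresponding curve of states is
\[
e^{\theta Z\Gamma/2}\,\Gamma\,e^{-\theta Z\Gamma/2}=\Gamma+\theta Z-\tfrac12\theta^2Z^2\Gamma+O(\theta^3).
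\]
Inserting it in (\ref{energy}) gives
\begin{equation}
8E''(Z)=2\tr AZ^2+\frac12\sum s\,(\tr LZ)^2-\sum s\,\tr LZLZ .
\label{hess}
\end{equation}
For Hermitian $z$ define
\[
\cC(z)=\sum LzL,\qquad q(z)=2\tr Az^2-\tr z\,\cC(z).
\]

\emph{The Goldstone mode.} The energy is invariant under rotations generated by $J$. Hence $E''(Z_0)=0$ for $Z_0=\frac i2[J,\Gamma]=iJ\Gamma_p$. Since $Z_0$ anticommutes with $J$, we have $\tr LZ_0=0$.

Write $Z_0=iKw$ with $w=KJ\Gamma_p$. The matrices $K$ and $J$ commute with each other, and both anticommute with $\Gamma_p$. Thus $w$ is Hermitian, anticommutes with $K$ and $J$, and satisfies $w^2=Z_0^2=\Gamma_p^2$. Using $KLK=sL$ in (\ref{hess}) gives
\begin{equation}
q(w)=0,\qquad \tr w\,\cC(w)=-16E_p .
\label{gold}
\end{equation}

\emph{The trial mode.} Let $W=|w|=(\Gamma_p^2)^{1/2}$, and let $P_0$ project on its kernel. The part of $\Gamma^2=1$ that is odd under $J$ reads $\{\Gamma_n,\Gamma_p\}=0$. Therefore $\Gamma_p^2$ commutes with $\Gamma$. It also commutes with $K$ and is even under $X\mapsto X^c$. The same is then true of $z=W+\epsilon P_0$ for real $\epsilon$. It follows that $Z=Kz$ is admissible and anticommutes with $\Gamma$.

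The direct term of this $Z$ vanishes. Under (D1), conjugation by $S$ reverses the sign of $\tr LKz$. Under (D2), $Z$ is homogeneous while every $L$ carries momentum. Hence $8E''(Z)=q(z)$.

Split $w=w_+-w_-$ into positive and negative parts, so that $W=w_++w_-$. Use (\ref{gold}), $W^2=w^2$ and $WP_0=0$. With Hilbert--Schmidt norms, the result is
\begin{equation}
8E''(Z)=-4\sum\bigl\|w_-^{1/2}Lw_+^{1/2}\bigr\|^2-2\epsilon\sum\bigl\|P_0LW^{1/2}\bigr\|^2+\epsilon^2q(P_0).
\label{key}
\end{equation}
If the first sum is nonzero, take $\epsilon=0$. If only the second is nonzero, take $\epsilon$ small and positive. In both cases $E''<0$.

Suppose that both sums vanish. Then no $L$ connects $\ran w_+$ to $\ran w_-$ or to $\ker w$, so $\ran w_+$ is invariant under every $L$. By the lemma it is invariant under $J$. But $JwJ=-w$, so $J$ maps $\ran w_+$ onto the orthogonal space $\ran w_-$. Both spaces must be zero, which contradicts $\Gamma_p\ne0$.

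\emph{The bound (\ref{rate}).} Write $L_{ra}=\cT_a\hat\ell_r$ with $\hat\ell_r=\ell_r\oplus\ell_r^\top$, and set $U(z)=\sum_r\tr\hat\ell_rz\hat\ell_rz$. The decomposition $w=w_+-w_-$ gives $U(W)\ge|U(w)|$.

Both $w$ and $W$ are supported in the red--green sector and commute with $\cT_1,\cT_2,\cT_3$. In that sector $\cT_1^2+\cT_2^2+\cT_3^2=\frac34$ and $\cT_8=J/(2\sqrt3)$. The remaining generators lead out of the sector and do not contribute. Therefore
\[
\tr w\,\cC(w)=\bigl(\tfrac34-\tfrac1{12}\bigr)U(w),\qquad
\tr W\cC(W)=\bigl(\tfrac34+\tfrac1{12}\bigr)U(W)\ge\tfrac54\,|\tr w\,\cC(w)| .
\]
With (\ref{gold}) this gives $8E''(KW)\le-16E_p-20|E_p|\le-4|E_p|$. \hfill$\square$

\subsection*{Proof at finite temperature}

Let $G=(H-i\omega)^{-1}$, and let $\int_\omega$ denote $2T$ times the symmetric sum over fermionic Matsubara frequencies. A stationary state has $\Gamma=\tanh(H/2T)=\int_\omega G$. Its response to a change $Y$ of $H$ is $\chi(Y)=-\int_\omega GYG$. For any admissible $Z$, the second variation $8F''(Z)$ is given by (\ref{hess}) with $\tr AZ^2$ replaced by $\tr Z\chi^{-1}(Z)$.

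By (\ref{sym}), $K$ anticommutes with $H$. Hence $GK=-KG^\dagger$ and
\[
\chi(Ky)=K\Lambda(y),\qquad \Lambda(y)=\int_\omega G^\dagger yG .
\]
In an eigenbasis of $H$, the map $\Lambda$ multiplies $y_{ij}$ by
\[
\frac{\tanh(E_i/2T)+\tanh(E_j/2T)}{E_i+E_j}>0 .
\]
The ladder kernel $\Phi=\frac12\cC\Lambda$ is thus self-adjoint for the inner product $\tr y\Lambda(y')$ on Hermitian matrices. It also maps positive matrices to positive matrices, so a Perron--Frobenius argument \cite{EHK} applies. The steps are given in full.

Commuting (\ref{mf}) with $J$ shows that $u=K[J,H]$ satisfies $\Phi u=u$. This matrix is Hermitian, nonzero and anticommutes with $J$. So the spectral radius $\rho$ of $\Phi$ is at least one. Define
\[
y=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\rho^{-j}\Phi^j(1).
\]
The limit exists by self-adjointness, and $y\ge0$, $\Phi y=\rho y$. Let $v$ be a Hermitian eigenvector with eigenvalue $\pm\rho$ and operator norm one. Applying $\Phi^j$ to $\pm v\le1$ gives $\pm v\le y$. In particular $y\ne0$.

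The maps $\cC$ and $\Lambda$ commute with conjugation by $K$, with $X\mapsto X^c$, and with the symmetries in (D1) or (D2). Hence $Z=K\Lambda(y)$ is admissible and has no direct term, and
\[
8F''(Z)=2(1-\rho)\tr y\Lambda(y).
\]
It remains to exclude $\rho=1$.

Suppose $\rho=1$, and let $y'\ge0$ be any fixed point of $\Phi$. Its range is invariant under every $LG^\dagger$, because $y'$ is a sum of the positive terms $LG^\dagger y'GL$ with positive weights. Since $i\omega G^\dagger\to1$ at large frequency, the range is invariant under every $L$. By the lemma it is invariant under $J$.

The bound above shows that $\ran u\subset\ran y$. Let $\tau$ be the largest number with $y+\tau u\ge0$. It is finite, because $u$ has eigenvalues of both signs. Then $\ran(y+\tau u)$ is a proper subspace of $\ran y$, and both are invariant under $J$. So $\ran y$ contains an eigenvector $\xi$ of $J$ with $(y+\tau u)\xi=0$. As $u$ anticommutes with $J$, we have $\langle\xi,u\xi\rangle=0$. Hence $\langle\xi,y\xi\rangle=0$, which is impossible for a nonzero $\xi\in\ran y$. Therefore $\rho>1$ and $F''(Z)<0$. \hfill$\square$

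\section{Solutions with a Positive Constituent Mass}

Theorem 1 does not cover color-flavor locking in the presence of a constituent mass. That case is constrained by a different argument, which needs no discrete symmetry. Put
\[
B=\beta\oplus(-\beta^\top),\qquad R=\tfrac12\{B,H\}.
\]
If the mean field consists of a kinetic term, a mass term $\beta M$ and pairing of the form $C\gamma^5$, then $R=M\oplus M^\top$. So $R$ is the constituent mass operator.

\begin{theorem}
Let all current masses be positive. Let $\Gamma$ solve the gap equation $\Gamma=\sgn H$ at $T=0$, or $\Gamma=\tanh(H/2T)$ at $T>0$. Assume that its color charge density vanishes, or that the direct terms are omitted. If $R>0$, then $\Gamma_p=0$.
\end{theorem}

The proof adapts the contraction principle for matrix Dyson equations of Helton, Rashidi Far and Speicher \cite{HRS}. The positivity it uses is the one behind Ref.~\cite{VW}.

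\begin{proof}
The condition $R>0$ makes $H$ invertible. At $T=0$ read $\int_\omega$ as $\pi^{-1}\int d\omega$, so that $\Gamma=\int_\omega G$ in both cases. Put $z=\frac12\{B,\Gamma\}$ and $\hat m=m\oplus m^\top$. From $G^\dagger B+BG=2G^\dagger RG$, and from (\ref{mf}) with $BLB=sL$, one finds
\[
z=\int_\omega G^\dagger RG=\int_\omega GRG^\dagger,\qquad R=\hat m+\tfrac12\cC(z).
\]
The direct terms drop out because $\tr L\Gamma=0$ for charge vertices and $\{B,L\}=0$ for current vertices. The matrices $Y=i[J,H]$ and $Z=i[J,\Gamma]$ satisfy
\[
Z=-\int_\omega GYG,\qquad Y=\tfrac12\sum s\,LZL .
\]

Let $\tau\ge0$ be the smallest number with $\pm Y\le\tau R$. Then
\[
\begin{pmatrix}G&0\\0&G^\dagger\end{pmatrix}
\begin{pmatrix}\tau R&Y\\Y&\tau R\end{pmatrix}
\begin{pmatrix}G^\dagger&0\\0&G\end{pmatrix}\ge0 .
\]
Integrating over $\omega$ gives $\pm Z\le\tau z$. Consequently
\[
\pm Y\le\tfrac12\tau\,\cC(z)=\tau(R-\hat m).
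\]
Since $\hat m\ge\delta R$ for some $\delta>0$, minimality forces $\tau=0$. Thus $Y=0$ and $Z=0$.
\end{proof}

\section{The Color Superconducting Phase at Low Density}

How much matter is needed to remove the instability? A chemical potential spoils (\ref{sym}). An exact condition can still be found for $N=3$ when the red--green $SU(2)$ is unbroken, by using the Pauli--G\"ursey rotations of two-color QCD \cite{KST}. In this section the direct terms are omitted and the blue quarks are unpaired. The red and green quarks have chemical potential $\mu$ and total number $Q_{rg}$. The blue quarks, with number $Q_b$, may have a different chemical potential.

Use the Majorana representation, in which $h^\top=-h$ and $\ell_r^\top=\ell_r$. Then $H_0=h\otimes1$ and $L_{ra}=\ell_r\otimes\cT_a$, where the second factor acts on the six color components of $\Psi$. Let $P$ project on the four red--green components, and define
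\[
X_1=\begin{pmatrix}0&i\lambda_2\\-i\lambda_2&0\end{pmatrix},\qquad X_3=JP,\qquad X_2=iX_1X_3 .
\]
These matrices are admissible and obey the Pauli algebra on $\ran P$. Together with $P$ they span the commutant of the red--green $SU(2)$ there. The state therefore has the form
\[
\Gamma=\Gamma_0\otimes P+\sum_{i=1}^3\Gamma_i\otimes X_i+b_0\otimes(1-P)+b_3\otimes J(1-P).
\]
Here $\Gamma_1$ and $\Gamma_2$ are the pair amplitudes. The symmetric matrices $\Gamma_3$ and $b_3$ are the parts of the normal density that are odd under charge conjugation. They satisfy $Q_{rg}=-\tr\Gamma_3$ and $Q_b=-2^{-1}\tr b_3$. Write $(a,b)=\sum_rs_r\tr\ell_ra\ell_rb$.

\begin{theorem}
At any temperature, a local minimum of the grand potential of this form satisfies
\begin{equation}
2\mu Q_{rg}+\tfrac16(\Gamma_3,\Gamma_3)+\tfrac12(\Gamma_3,b_3)\ \ge\ -\tfrac12E_p .
\label{dens}
\end{equation}
\end{theorem}

\begin{proof}
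The generators $\cT_{1,2,3}$ contribute $3\sum_{i=0}^3(\Gamma_i,\Gamma_i)$ to $\sum s\tr L\Gamma L\Gamma$. The generators $\cT_{4,\dots,7}$ contribute $4(\Gamma_0,b_0)+4(\Gamma_3,b_3)$. Apart from a purely blue term, $\cT_8$ contributes
\[
\tfrac13\bigl[(\Gamma_0,\Gamma_0)+(\Gamma_3,\Gamma_3)-(\Gamma_1,\Gamma_1)-(\Gamma_2,\Gamma_2)\bigr].
\]
In particular $E_p=-\frac16[(\Gamma_1,\Gamma_1)+(\Gamma_2,\Gamma_2)]$.

The Bogoliubov transformations generated by the $X_i$ rotate $(\Gamma_1,\Gamma_2,\Gamma_3)$ as a vector. They leave the entropy and $\tr H_0\Gamma$ unchanged. The only part of the grand potential $\Omega$ that changes is
\[
\mu\tr\Gamma_3-\tfrac1{24}(\Gamma_3,\Gamma_3)-\tfrac14(\Gamma_3,b_3).
\]
Under $\Gamma_3\to\Gamma_3\cos\theta+\Gamma_j\sin\theta$ with $j=1,2$, this gives
\[
\Omega_j''=\mu Q_{rg}-\tfrac1{12}(\Gamma_j,\Gamma_j)+\tfrac1{12}(\Gamma_3,\Gamma_3)+\tfrac14(\Gamma_3,b_3).
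\]
Both second derivatives are nonnegative at a local minimum. Their sum gives (\ref{dens}).
\end{proof}

The right side of (\ref{dens}) is strictly positive for a paired solution of the gap equation, with $H$ invertible if $T=0$. Indeed, $E''(Z_0)=0$ gives $-16E_p=2\tr A\Gamma_p^2>0$ at any $\mu$, because $A=|H|$. At $T>0$ the same holds with $\chi^{-1}$ in place of $A$.

As an example, take two flavors and the contact interaction $\frac g2\int(\rho_a\rho_a-\mathbf j_a\cdot\mathbf j_a)$ with $g>0$. For homogeneous matrices in a volume $V$,
\[
(a,b)=\frac gV\Bigl[\tr\bar a\bar b-\sum_i\tr\alpha_i\bar a\alpha_i\bar b\Bigr],\qquad \bar a=\sum_{\mathbf p}a(\mathbf p).
\]
Let the state be invariant under rotations, parity and isospin. Then $\bar\Gamma_3$ and $\bar b_3$ are combinations of $1$ and $\beta$. They are symmetric and $\beta$ is antisymmetric, so $\bar\Gamma_3=-Q_{rg}/8$ and $\bar b_3=-Q_b/4$. In terms of the densities $n=Q/V$, Eq.~(\ref{dens}) becomes
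\begin{equation}
\mu\,n_{rg}\ \ge\ \frac{|E_p|}{4V}+\frac g{48}\,n_{rg}^2+\frac g8\,n_{rg}n_b .
\end{equation}
For $\mu>0$ and $n_b\ge0$, the two-flavor superconductor can thus be metastable only if $n_{rg}\ge|E_p|/(4\mu V)$.

\section{Perspective}

What remains of the virtual phase? The scalar and vector phases of Refs.~\cite{status,phases} are not local minima for any interaction of the form (\ref{ham}). This does not contradict those model calculations, whose diquark coupling is a free parameter. It shows that their mechanism cannot be supplied by instantaneous gluon exchange. The conclusion also has a margin. If $E_p\ne0$ is multiplied by a factor $\eta>0$ in (\ref{energy}), the proof of (\ref{rate}) gives $E''\le-2(\frac54-\eta)|E_p|$. An enhancement of the diquark attraction by less than $25\%$ therefore does not help.

These are theorems about the mean-field functional in a box of any size, and not about full QCD. A bound on the instability that is uniform in the volume has been obtained only in the case (\ref{rate}). Two further problems are left open: 1) paired solutions that admit no $\kappa$ as in (\ref{sym}) and also have a mass operator that is not positive, such as a color-flavor locked state with a sign-changing mass function; 2) retarded exchange and instanton vertices, which are not of the form (\ref{ham}).

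\end{document}
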